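\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,microtype}
\usepackage[margin=1.3in]{geometry}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ssm}{\smallsetminus}
\DeclareMathOperator{\Symm}{Symm}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem*{Question}{Question}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\begin{document}

\title{Negative conjugation curvature and inner amenability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Cayley graph has negative conjugation curvature at $g$ if the conjugates of $g$ by generators are longer than $g$ on average. Bar-Natan, Duchin, and Kropholler, who introduced this version of Ricci curvature, suspected that negative curvature forces non-amenability. We confirm this, and we find the exact obstruction to negative curvature: a finitely generated group has a negatively curved, integer-valued, left-invariant metric in the bi-Lipschitz class of its word metrics if and only if it is not inner amenable. The metric is built from a nonlinear fixed point problem. It cannot always be taken to be a word metric, as the lamplighter group over a free group shows, but it can whenever some Cayley graph has a strongly contracting element.
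\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

One of the first questions about any notion of curvature is which spaces can be curved with a prescribed sign. For Ricci curvature on closed manifolds the answers are lopsided. Positive curvature makes the fundamental group finite and non-negative curvature makes it virtually abelian, while Lohkamp \cite{lohkamp} proved that every manifold of dimension at least three has a metric of negative Ricci curvature. This paper treats the existence problem for negative Ricci curvature on finitely generated groups, where there turns out to be exactly one obstruction.

Two discrete versions of Ricci curvature are relevant. Ollivier's \emph{transportation curvature} \cite{ollivier} compares the distance between two points with the optimal cost of moving a ball around one onto a ball around the other. Bar-Natan, Duchin, and Kropholler \cite{BDK} let the edge labels of a Cayley graph dictate the transport plan. The sign of their \emph{conjugation curvature} $\kappa(g)$ records whether conjugation by a random generator tends to shorten or to lengthen $g$. On the non-negative side, both theories resemble the Riemannian one. Only finite groups have $\kappa>0$ outside a ball \cite{BDK}. Nguyen and Wang \cite{NW} showed that a group with $\kappa\ge0$ outside a ball is virtually abelian, provided it has an undistorted element. By recent work of Brena, Bru\`e, Hutchcroft, and M\"unch \cite{BB,BHM}, the groups having a Cayley graph of non-negative Ollivier curvature are exactly the virtually abelian ones.

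Much less has been known on the negative side. The examples include centerless right-angled Artin groups and certain free products \cite{BDK}, as well as non-elementary hyperbolic groups, outside a ball, when the comparison radius is large \cite{ollivier,keisling}. The strongest general consequence that we know of in the literature is exponential growth \cite{NW}. The last section of \cite{BDK} suggests that more should follow, and names non-amenability as a candidate.

The right condition comes from operator algebras. Following Effros \cite{effros}, a group $G$ is \emph{inner amenable} if $G\ssm\{e\}$ carries a finitely additive probability measure invariant under conjugation. Every infinite amenable group is inner amenable, and so are many non-amenable groups. We show that inner amenability is the only obstruction to negative curvature when, as in Lohkamp's theorem, the metric is allowed to vary.

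\smallskip
\paragraph{\bf Main results about negative curvature.}
\begin{itemize}
\item If an infinite Cayley graph has $\kappa<0$ outside a ball, then the group is non-amenable. The curvature gives a bound on the spectral radius that is exact for free groups. (Theorem~\ref{thm:nonamenable})
\item A finitely generated infinite group has an integer-valued left-invariant metric, bi-Lipschitz to a word metric and with $\kappa<0$ at every non-identity element, \emph{if and only if it is not inner amenable}. Any generating set may be used for the averaging. There is a parallel characterization of negative curvature outside a ball. (Theorem~\ref{thm:main})
\item Word metrics alone do not suffice. The group $\Z/2\wr F_2$ is not inner amenable, yet each of its Cayley graphs has infinitely many points of non-negative curvature, at every comparison radius. (Theorem~\ref{thm:lamp})
\item Word metrics do suffice if some Cayley graph has a strongly contracting element, for instance in all relatively hyperbolic groups. We also answer the Question in the last section of \cite{BDK}. (Theorem~\ref{thm:contracting}, Corollary~\ref{cor:contracting}, and Example~\ref{ex:question})
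\end{itemize}

The obstruction is short to prove, and the main point is the construction of metrics in Section~\ref{sec:existence}. We do not determine in general which groups have a negatively curved \emph{word} metric. The third item shows that they form a strictly smaller class.

\subsection{Definitions}

Throughout, $G$ is an infinite group and $S$ is a finite symmetric generating set not containing the identity $e$. Word length and word distance are denoted $|g|$ and $d(x,y)$, and $B_r$, $S_r$ are the ball and sphere of radius $r$ about $e$ in the Cayley graph $\Gamma(G,S)$. We put $G^*=G\ssm\{e\}$. The letter $N$ denotes the normal subgroup of elements whose conjugacy class is finite.

A \emph{length function} is a map $\ell\colon G\to[0,\infty)$ with $\ell(e)=0$, $\ell(g^{-1})=\ell(g)$, and $\ell(gh)\le\ell(g)+\ell(h)$. We call $\ell$ \emph{admissible} if it is integer-valued and $C^{-1}|g|\le \ell(g)\le C|g|$ for some $C$. Through the formula $d_\ell(x,y)=\ell(x^{-1}y)$, admissible length functions correspond to integer-valued left-invariant metrics bi-Lipschitz to $d$. Every word length is admissible.

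For a function $\varphi$ on $G$ or on $G^*$, let
$$P\varphi(g)=\frac1{|S|}\sum_{a\in S}\varphi(a^{-1}ga),\qquad \Delta\varphi=P\varphi-\varphi .$$
Thus $P\ell(x^{-1}y)$ is the average of the distances $d_\ell(xa,ya)$. The \emph{conjugation curvature} of an admissible $\ell$ is
$$\kappa_\ell(g)=\frac{\ell(g)-P\ell(g)}{\ell(g)}\qquad (g\in G^*),$$
and $\ell$ is \emph{negatively curved} if $\kappa_\ell<0$ on all of $G^*$. When $\ell=|\cdot|$ we drop the subscript; this is the curvature $\kappa$ of \cite{BDK}.

To pass to quotients we will need weights. A \emph{step distribution} is a symmetric probability measure $\mu$ on $S\cup\{e\}$ that is positive on $S$. We write $P_\mu\varphi(g)=\sum_a\mu(a)\varphi(a^{-1}ga)$, and we let $\rho_\mu$ be the norm of the self-adjoint operator $P_\mu$ on $L^2(G^*)$.

Larger radii will be used only for word metrics. Let $\cS_r(g)$ and $\cB_r(g)$ be the averages of $d(w,gw)=|w^{-1}gw|$ over $w\in S_r$ and over $w\in B_r$. Let $\cT_r(g)$ be the least expected value of $d(w,gw')$ over all couplings $(w,w')$ of two uniform points of $B_r$, so that $\cT_r\le\cB_r$. Set $\kappa^\cS_r(g)=1-\cS_r(g)/|g|$, and define $\kappa_r^\cB$ and the transportation curvature $\kappa_r^\cT$ in the same way.

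A \emph{mean} on a set is a finitely additive probability measure defined on all subsets. It is \emph{atomless} if it vanishes on points. We write $m(\varphi)$ for the integral of a bounded function $\varphi$ against a mean $m$.

\subsection{Properties and examples}

Items (3) and (4) below are standard facts about inner amenability (see \cite{BdlH} for background). We include their short proofs.

\begin{Proposition}[Curvature and means]\label{prop:basic}
Let $\ell$ be admissible.
\begin{enumerate}
\item We have $\kappa_\ell(g)<0$ if and only if $\Delta\ell(g)\ge 1/|S|$.
\item The function $\Delta\ell$ is bounded, and $m(\Delta\ell)=0$ for every conjugation-invariant mean $m$ on $G$.
\item If $G$ is not inner amenable, then $\rho_\mu<1$ for every step distribution $\mu$.
\item If $G$ has no atomless conjugation-invariant mean, then $N$ is finite and $G/N$ is not inner amenable.
\end{enumerate}
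\end{Proposition}

\begin{proof}
(1) The number $|S|\,\Delta\ell(g)$ is an integer. (This uniformity is the only reason we ask for integer values.)

(2) The function $h_a(g)=\ell(a^{-1}ga)-\ell(g)$ is bounded in absolute value by $2\ell(a)$, and $h_{a^{-1}}(a^{-1}ga)=-h_a(g)$. Hence $m(h_{a^{-1}})=-m(h_a)$. Now average over the symmetric set $S$.

(3) Since $P_\mu$ is self-adjoint and preserves positivity, $\rho_\mu$ is the supremum of $\langle P_\mu\varphi,\varphi\rangle$ over non-negative unit vectors. If it equals $1$, there are such vectors $\varphi_n$ with
$$\sum_a\mu(a)\sum_{g\in G^*}\bigl(\varphi_n(a^{-1}ga)-\varphi_n(g)\bigr)^2=2-2\langle P_\mu\varphi_n,\varphi_n\rangle\longrightarrow0 .$$
By Cauchy--Schwarz, the probability measures $\varphi_n^2$ are asymptotically invariant in $L^1$ under conjugation by each generator. Any weak-$*$ cluster point is an invariant mean on $G^*$.

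(4) If $N$ is infinite, a weak-$*$ cluster point of the uniform measures on a sequence of distinct finite conjugacy classes is an atomless invariant mean. So $N$ is finite, and it follows that all nontrivial conjugacy classes of $G/N$ are infinite. An invariant mean $\bar m$ on $(G/N)^*$ would therefore be atomless. Integrating $xN\mapsto|A\cap xN|/|N|$ against $\bar m$, for $A\subset G$, would then define an atomless invariant mean on $G$.
\end{proof}

\begin{Example}[Free groups]\label{ex:free}
For the standard word length on $F_n$, the function $\Delta\ell$ equals $2-2/n$ at every non-identity element \cite{BDK}.
\end{Example}

\begin{Example}[Groups on each side]\label{ex:lists}
The following groups are not inner amenable: infinite property (T) groups with $N$ trivial, such as $\mathrm{SL}_3(\Z)$ \cite{BdlH}; acylindrically hyperbolic groups with no nontrivial finite normal subgroup \cite{DGO}; and Thompson's groups $T$ and $V$ \cite{HO}.

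Recall also that a group acting on a set with amenable stabilizers and an invariant mean is itself amenable. So $G$ is not inner amenable if it has a non-amenable subgroup in which every $g\in G^*$ has amenable centralizer. This applies to free Burnside groups of rank at least two and large odd exponent, which are non-amenable and have cyclic centralizers \cite{adian1,adian2}.

On the other side, Thompson's group $F$ \cite{jolissaint} and the Baumslag--Solitar groups \cite{stalder} have atomless conjugation-invariant means.
\end{Example}

\section{Negative curvature outside a ball}

We begin with the implication suggested in \cite{BDK}. The argument is the classical one by which a Lipschitz function with positive Laplacian yields a spectral gap (compare \cite{DK}). The function we use is the displacement function of a single long element.

\begin{Theorem}[Negative curvature implies non-amenability]\label{thm:nonamenable}
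Let $\ell$ be admissible and put $M=\max_{a\in S}\ell(a)$. Suppose that $\Delta\ell\ge c>0$ at all but finitely many points of an infinite conjugation-invariant set $Y\subset G$. Then simple random walk on $\Gamma(G,S)$ has spectral radius at most
$$\sqrt{1-(c/2M)^2}.$$
In particular, if $\Gamma(G,S)$ has $\kappa<0$ outside a ball, then $G$ is non-amenable.
\end{Theorem}

\begin{proof}
Let $Q\varphi(w)=|S|^{-1}\sum_{a\in S}\varphi(wa)$. Take a finitely supported real unit vector $\varphi\in L^2(G)$ and put $q=\langle Q\varphi,\varphi\rangle$. Since $Y$ is infinite, we can choose $g\in Y$ so that $\Delta\ell(w^{-1}gw)\ge c$ for every $w$ in the support of $\varphi$. The function $u(w)=\ell(w^{-1}gw)$ then satisfies $Qu-u\ge c$ on that support, and $|u(wa)-u(w)|\le2M$ everywhere. Pairing $(w,a)$ with $(wa,a^{-1})$ and applying Cauchy--Schwarz, we get
\begin{align*}
c&\le\sum_w\varphi(w)^2\,(Qu-u)(w)
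=\frac1{2|S|}\sum_{w,a}\bigl(\varphi(w)^2-\varphi(wa)^2\bigr)\bigl(u(wa)-u(w)\bigr)\\
&\le\frac M{|S|}\sum_{w,a}|\varphi(w)-\varphi(wa)|\,|\varphi(w)+\varphi(wa)|
\le M\sqrt{(2-2q)(2+2q)} .
\end{align*}
Thus $q^2\le1-(c/2M)^2$, and the bound follows because $Q$ is self-adjoint. For the last statement, take $Y=G$, $M=1$, and $c=1/|S|$, and apply Kesten's criterion \cite{kesten}.
\end{proof}

For $F_n$, Example~\ref{ex:free} turns the bound into $\sqrt{2n-1}/n$, which is the true spectral radius. Taking $Y$ to be an infinite normal subgroup strengthens the growth theorem of \cite{NW} from exponential growth to non-amenability.

\section{Groups that are not inner amenable}\label{sec:existence}

We now turn a spectral gap for conjugation into a metric. We look for $\ell$ in the form $-\log F$, so that $F$ must satisfy two inequalities:
$$F(xy)\ge F(x)F(y)\qquad\text{and}\qquad F\ge\lambda\, PF\ \text{ for some }\lambda>1.$$
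The model is the Green metric of Blach\`ere and Brofferio \cite{green}, where $F$ is a hitting probability and the first inequality is the Markov property. A Green function for the conjugation action gives the second inequality, but it has no reason to respect multiplication in $G$.

We will impose both at once by solving a quadratic equation. Ordinary convolution does not serve for the quadratic term: it is a bounded product on $L^1$, where $P$ has no gap, and it is unbounded on $L^2$. However, the triangle inequality involves only one factorization at a time. So the sum in the convolution can be replaced by a supremum, and the resulting product is bounded on $L^2$.

\begin{Theorem}[A spectral gap produces a metric]\label{thm:construction}
Let $\mu$ be a step distribution with $\rho=\rho_\mu<1$, and put
$$\eta=\frac{1-\rho}6,\qquad M=1+\frac1\eta\log\frac{\sqrt{|S|}}{\eta^2}.$$
There is a real-valued length function $\ell_0$ on $G$ such that, for all $g\in G^*$,
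$$|g|\le\ell_0(g)\le M|g|\qquad\text{and}\qquad P_\mu\ell_0(g)\ge\ell_0(g)+1 .$$
Its ceiling $\ell=\lceil\ell_0\rceil$ is admissible and satisfies $P_\mu\ell>\ell$ on $G^*$.
\end{Theorem}

\begin{proof}
For non-negative functions $\varphi,\psi$ on $G^*$, define
$$\|\varphi\|^2=\sum_{g\in G^*}e^{2\eta|g|}\varphi(g)^2,\qquad
(\varphi\star\psi)(g)=\sup\{\varphi(x)\psi(y): x,y\in G^*,\ xy=g\}.$$
Since $|xy|\le|x|+|y|$ and a supremum of non-negative terms is at most their sum,
$$e^{2\eta|g|}(\varphi\star\psi)(g)^2\le\sum_{xy=g}e^{2\eta|x|}\varphi(x)^2\;e^{2\eta|y|}\psi(y)^2 .$$
Summing over $g$ gives
\begin{equation}\label{eq:algebra}
\|\varphi\star\psi\|\le\|\varphi\|\,\|\psi\| .
\end{equation}
Next, $|g|\le|a^{-1}ga|+2$ for $a\in S\cup\{e\}$, so that $e^{\eta|\cdot|}P_\mu\varphi\le e^{2\eta}P_\mu\bigl(e^{\eta|\cdot|}\varphi\bigr)$ pointwise. Also $\rho=1-6\eta\le e^{-6\eta}$, and $e^{-3\eta}\le1-2\eta$ because $0<\eta\le1/6$. Therefore
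\begin{equation}\label{eq:gap}
\|e^{\eta}P_\mu\varphi\|\le e^{3\eta}\rho\,\|\varphi\|\le(1-2\eta)\|\varphi\| .
\end{equation}

Put $\epsilon=e^{-\eta M}=\eta^2e^{-\eta}/\sqrt{|S|}$, so that $\|\epsilon\mathbf 1_S\|=\eta^2$, and consider the operator
$$\Phi(\varphi)=\epsilon\mathbf 1_S+\varphi\star\varphi+e^{\eta}P_\mu\varphi .$$
If $\|\varphi\|\le\eta$, then \eqref{eq:algebra} and \eqref{eq:gap} give
$$\|\Phi(\varphi)\|\le\eta^2+\eta^2+(1-2\eta)\eta=\eta .$$
The operator $\Phi$ preserves the pointwise order, and it preserves the property of being invariant under $g\mapsto g^{-1}$. Hence the functions $F_n=\Phi^n(0)$ increase to an inversion-invariant function $F$, and $\|F\|\le\eta$ by monotone convergence. In particular,
\begin{equation}\label{eq:decay}
F(g)\le e^{-\eta|g|}\qquad(g\in G^*).
\end{equation}
We have $F\ge\Phi(F_n)$ for every $n$. Keeping one term of $\Phi$ at a time and letting $n\to\infty$, we obtain
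\begin{equation}\label{eq:three}
F\ge\epsilon\ \text{ on }S,\qquad F(xy)\ge F(x)F(y)\ \text{ for }x,y,xy\in G^*,\qquad F\ge e^\eta P_\mu F\ \text{ on }G^* .
\end{equation}

Extend $F$ by $F(e)=1$. Since $F\le1$, the middle inequality in \eqref{eq:three} now holds for all $x,y\in G$. Applying it along a geodesic word gives $F(g)\ge\epsilon^{|g|}>0$. Consequently
$$\ell_0=-\frac1\eta\log F$$
is a length function with $\ell_0(g)\le M|g|$, and $\ell_0(g)\ge|g|$ by \eqref{eq:decay}. On $G^*$, concavity of the logarithm and the last inequality in \eqref{eq:three} yield
$$P_\mu\ell_0\ge-\frac1\eta\log P_\mu F\ge-\frac1\eta\log\bigl(e^{-\eta}F\bigr)=\ell_0+1 .$$

Finally, the ceiling function is non-decreasing and subadditive, so $\ell=\lceil\ell_0\rceil$ is a length function. It satisfies $|g|\le\ell(g)\le\lceil M\rceil\,|g|$, and $P_\mu\ell\ge P_\mu\ell_0\ge\ell_0+1>\ell$ on $G^*$.
\end{proof}

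We can now prove the main theorem. Some authors require the mean in the definition of inner amenability to be atomless, and each of the two conventions has its own geometric counterpart.

\begin{Theorem}[Negative curvature characterizes non-inner-amenability]\label{thm:main}
Let $G$ be an infinite group with any finite symmetric generating set $S$.
\begin{enumerate}
\item There is a negatively curved admissible length function on $G$ if and only if $G$ is not inner amenable.
\item The following are equivalent:
\begin{enumerate}
\item some admissible length function has $\kappa_\ell<0$ outside a finite set;
\item $G$ has no atomless conjugation-invariant mean;
\item $N$ is finite and $G/N$ is not inner amenable.
\end{enumerate}
\end{enumerate}
In particular, the existence of such length functions does not depend on $S$.
\end{Theorem}

\begin{proof}
(1) If $\ell$ is negatively curved, then every mean $m$ on $G^*$ has $m(\Delta\ell)\ge1/|S|$ by Proposition~\ref{prop:basic}(1). By Proposition~\ref{prop:basic}(2), no such mean is invariant. Conversely, if $G$ is not inner amenable, then the uniform measure $\mu$ on $S$ has $\rho_\mu<1$ by Proposition~\ref{prop:basic}(3), and Theorem~\ref{thm:construction} supplies $\ell$.

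(2) An atomless mean vanishes on finite sets, so the same argument shows that (a) implies (b). That (b) implies (c) is Proposition~\ref{prop:basic}(4).

Assume (c), and write $g\mapsto\bar g$ for the map to $G/N$. The nontrivial elements of $\bar S$ generate $G/N$, and the uniform measure on $S$ pushes forward to a step distribution $\bar\mu$. Proposition~\ref{prop:basic}(3) and Theorem~\ref{thm:construction} give an admissible $\bar\ell$ on $G/N$ with $P_{\bar\mu}\bar\ell>\bar\ell$ away from the identity. Put
$$\ell(g)=\max\bigl\{\bar\ell(\bar g),\ \mathbf 1_{G^*}(g)\bigr\}.$$
This is a maximum of two length functions, and it is admissible because $N$ is finite. It agrees with $\bar\ell(\bar g)$ on the conjugation-invariant set $G\ssm N$. So for $g\notin N$ we have $P\ell(g)=P_{\bar\mu}\bar\ell(\bar g)>\ell(g)$.
\end{proof}

Combining this with Example~\ref{ex:lists} and with Effros's theorem \cite{effros}, that property Gamma implies inner amenability, gives the following.

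\begin{Corollary}[Examples and non-examples]
The groups $\mathrm{SL}_3(\Z)$, Thompson's $T$ and $V$, and the free Burnside groups of finite rank at least two and large odd exponent have negatively curved admissible metrics. No Cayley graph of Thompson's group $F$ or of a Baumslag--Solitar group has $\kappa<0$ outside a ball. If a Cayley graph of $G$ has $\kappa<0$ on $G^*$, then the von Neumann algebra of $G$ is a $\mathrm{II}_1$ factor without property Gamma.
\end{Corollary}

\begin{Remark}
The correspondence is quantitative in both directions. Let $\mu$ be uniform on $S$, let $\rho=\rho_\mu$, and let $c^*$ be the supremum of $\inf_{G^*}\Delta\ell$ over real-valued length functions with $\ell\le1$ on $S$. The computation in Theorem~\ref{thm:nonamenable}, carried out for the conjugation action on $G^*$ with $u=\ell$, gives $c^*\le2\sqrt{1-\rho^2}$. When $\rho<1$, Theorem~\ref{thm:construction} gives $c^*\ge1/M$, which is of order $(1-\rho)/\log\bigl(|S|/(1-\rho)\bigr)$.
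\end{Remark}

\section{Lamplighter groups}

The metrics just constructed need not be geodesic, and we now show that this is unavoidable. A geodesic spelling gives many conjugates of equal or smaller length for free, namely its cyclic permutations, and in a lamplighter group these can fill out a large region of a conjugacy class. Lighting all the lamps in a ball is the device of Cleary and Taback \cite{CT} for producing dead ends. The link between dead ends and non-negative curvature is due to Kropholler and Mallery \cite{KM}.

\begin{Theorem}[Word metrics are not enough]\label{thm:lamp}
Let $H$ be an infinite finitely generated group and let $G=\Z/2\wr H$. For every generating set $S$ and every $r\ge1$, there are infinitely many $g\in G$ such that
$$|w^{-1}gw|\le|g|\qquad\text{for all }w\in B_r .$$
At these elements $\kappa$, $\kappa_r^\cS$, $\kappa_r^\cB$, and $\kappa_r^\cT$ are all non-negative. On the other hand, $\Z/2\wr F_2$ is not inner amenable.
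\end{Theorem}

\begin{proof}
Elements of $G$ are pairs $(\Lambda,h)$, where $\Lambda\subset H$ is a finite set of lit lamps and $h\in H$, with product $(\Lambda,h)(\Lambda',h')=(\Lambda\triangle h\Lambda',hh')$. Write $[\Lambda]=(\Lambda,e)$, and let $x\mapsto\bar x$ be the projection to $H$. Then
$$x^{-1}[\Lambda]x=[\bar x^{-1}\Lambda].$$
Choose an integer $M$ such that $|(\emptyset,t)|\le M$ for every lamp $t$ that is lit in some element of $S$. Take any $R\ge(2M+1)r$, let $\Lambda_0$ be the image of $B_R$ in $H$, and put $g_0=[\Lambda_0]$.

Let $g_1=[\Lambda]$ be a shortest conjugate of $g_0$, where $\Lambda=h\Lambda_0$. Spell it geodesically as $s_1\cdots s_n$, with prefixes $x_i=s_1\cdots s_i$. Every $b\in\Lambda$ is lit by some letter, so $b=\bar x_it$ for some $0\le i<n$ and some lamp $t$ lit in $s_{i+1}$. Now $x_i^{-1}g_1x_i=s_{i+1}\cdots s_ns_1\cdots s_i$ has length at most $n$, and conjugating it by $(\emptyset,t)$ gives $[b^{-1}\Lambda]$. Hence $|[b^{-1}\Lambda]|\le n+2M$ for all $b\in\Lambda$. For $w\in B_R$, taking $b=h\bar w$ shows that
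\begin{equation}\label{eq:trap}
n\le|w^{-1}g_0w|\le n+2M .
\end{equation}

If each of the elements in \eqref{eq:trap} could be lengthened by conjugating by an element of $B_r$, then $2M+1$ such steps starting from $g_0$ would violate \eqref{eq:trap}. So one of them has the required property. It has $|\Lambda_0|$ lit lamps, and letting $R\to\infty$ produces infinitely many examples.

For the last claim, conjugation by $(\emptyset,k)$ sends $(\Lambda,h)$ to $(k^{-1}\Lambda,k^{-1}hk)$. When $H=F_2$, the stabilizer of $(\Lambda,h)$ in $H$ is cyclic if $h\ne e$, and it is trivial if $h=e$ and $\Lambda\neq\emptyset$. The criterion in Example~\ref{ex:lists} applies.
\end{proof}

\section{Groups with contracting elements}

A single hyperbolic direction in a Cayley graph is enough to bring us back to word metrics. A subset $A$ of $\Gamma(G,S)$ is \emph{contracting} if there is a constant $C$ such that every geodesic at distance at least $C$ from $A$ has nearest-point projection to $A$ of diameter at most $C$. An element $f$ is (strongly) \emph{contracting} if $n\mapsto f^n$ is a quasi-isometric embedding with contracting image.

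Such elements exist in every Cayley graph of a non-elementary relatively hyperbolic group, and so in every Cayley graph with infinitely many ends. They also exist in the standard Cayley graphs of irreducible right-angled Artin groups and of many graphical small cancellation groups; see \cite{yang} for references. For hyperbolic groups, negative curvature at large radius and outside a ball is due to Ollivier \cite{ollivier} and Keisling \cite{keisling}.

\subsection{Generic geodesics}

In this subsection, $G$ is not virtually cyclic and $\Gamma(G,S)$ has a contracting element $f$. Let $\omega>0$ be the exponential growth rate. A geodesic has an \emph{$(\epsilon,h)$-barrier} if it passes within $\epsilon$ of both $t$ and $th$ for some $t\in G$. We use two theorems of Yang, specialized to the action of $G$ on its Cayley graph.

\begin{Theorem}[Yang {\cite[Theorems B and C]{yang}}]\label{thm:yang}
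There are constants $C_0$ and $\epsilon$ with the following properties. First, $|S_n|\le C_0e^{\omega n}$ for all $n$. Second, for every $h\in G$, the set $V_h$ of elements joined to $e$ by some geodesic with no $(\epsilon,h)$-barrier satisfies $\limsup_n\frac1n\log|V_h\cap B_n|<\omega$.
\end{Theorem}

We also have $|S_n|\ge e^{\omega n}$, since the sequence $|S_n|$ is submultiplicative. The next lemma is a standard consequence of contraction, proved here in the form we need.

\begin{Lemma}[Barriers cannot be bypassed]\label{lem:barrier}
There are integers $m,D$ with the following property. Suppose a geodesic from $x$ to $y$ contains vertices $p$ and $q$ within $\epsilon$ of $t$ and $tf^m$, respectively. Then every concatenation of three geodesics from $x$ to $y$ passes within $D$ of $p$.
\end{Lemma}

\begin{proof}
We may assume that $t=e$ and, exchanging $x$ and $y$ if necessary, that $p$ comes before $q$. Let $C$ be a contraction constant for $A=\langle f\rangle$. For each point $z$, choose $\phi(z)\in\Z$ so that $f^{\phi(z)}$ is a nearest point of $A$.

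We claim that there is a constant $E$ such that, if $|\phi(z)-\phi(z')|>E$, then any geodesic from $z$ to $z'$ passes within $E$ of $f^n$ for every $n$ between $\phi(z)$ and $\phi(z')$. Indeed, for large $E$ the geodesic must meet the closed $C$-neighborhood of $A$. By contraction, its first and last points $u,u'$ in that neighborhood lie within $2C$ of $f^{\phi(z)}$ and $f^{\phi(z')}$. Each excursion from the neighborhood between $u$ and $u'$ has length at most $3C$, again by contraction. So there is a chain in $A$ from $f^{\phi(z)}$ to $f^{\phi(z')}$, with steps of length at most $6C+1$, that stays within $3C$ of the geodesic. The exponents along this chain have bounded jumps, which proves the claim.

Enlarge $E$, independently of $m$, so that $|\phi(p)|\le E$ and $|\phi(q)-m|\le E$, and take $m$ large. If $\phi(x)>m/3$, then both subsegments $[x,p]$ and $[p,q]$ pass within $E$ of $f^{\lfloor m/3\rfloor}$. They are consecutive pieces of one geodesic, so this forces $|f^{\lfloor m/3\rfloor}|\le3E+\epsilon$, which is false for large $m$. Thus $\phi(x)\le m/3$, and in the same way $\phi(y)\ge2m/3$.

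Given three geodesics leading from $x$ to $y$, the intervals spanned by the values of $\phi$ at their endpoints cover $[m/3,2m/3]$. One of them therefore covers a subinterval of length at least $m/9>E+1$. By the claim, that geodesic passes within $E$ of some $f^n$ with $0\le n\le m$. Any integer $D\ge E+m|f|+\epsilon$ will do.
\end{proof}

\begin{Proposition}[Most directions point away]\label{prop:away}
There is a constant $K$ and, for each $g$ with $|g|\ge K$, a set $U_g\subset G$, such that $|U_g\cap S_r|\ge\frac{39}{40}|S_r|$ for all $r\ge K$ and
$$d(w,gw')\ge|g|+|w|+|w'|-K\qquad\text{for all }w\in U_g,\ w'\in U_{g^{-1}} .$$
\end{Proposition}

\begin{proof}
For each $w\in G$, fix a geodesic $\gamma_w$ from $e$ to $w$, with vertices $w_0,w_1,\dots$. For any $z\in G$, the proportion of $w\in S_r$ with $z\in\gamma_w$ is zero if $|z|>r$, and otherwise it is at most
\begin{equation}\label{eq:shadow}
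|S_{r-|z|}|/|S_r|\le C_0e^{-\omega|z|}.
\end{equation}
Take $m,D$ from Lemma~\ref{lem:barrier} and put $V=V_{f^m}$. For an integer $k$ to be chosen, let $U_g$ consist of the $w$ with $|w|\ge2k$ such that
\begin{enumerate}
\item[(a)] $w_k^{-1}w_{2k}\notin V$;
\item[(b)] none of $w_k,\dots,w_{2k}$ is within $D$ of $\gamma_g$;
\item[(c)] $\gamma_w$ does not pass within $2k+D$ of $g$.
\end{enumerate}
For $r\ge2k$, the proportion of $S_r$ failing (a) is at most
$$|S_k|\,|V\cap S_k|\,|S_{r-2k}|/|S_r|\le C_0^2\,|V\cap S_k|\,e^{-\omega k}.$$
Each sphere $S_i$ has at most $(2D+1)|B_D|$ points within $D$ of $\gamma_g$. So by \eqref{eq:shadow}, the proportion failing (b) is at most $C_0(2D+1)|B_D|\sum_{i\ge k}e^{-\omega i}$. Both bounds tend to $0$ as $k\to\infty$, the first by Theorem~\ref{thm:yang}, and we fix $k$ so that their sum is below $1/80$. By \eqref{eq:shadow} again, the proportion failing (c) is at most $C_0|B_{2k+D}|e^{-\omega(|g|-2k-D)}$. We fix $K\ge8k+4D$ so that this is below $1/80$ whenever $|g|\ge K$.

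Now let $w\in U_g$ and $w'\in U_{g^{-1}}$. By (a) and Lemma~\ref{lem:barrier}, there is a vertex $p$ among $w_k,\dots,w_{2k}$ that lies within $D$ of every concatenation of three geodesics from $e$ to $w$. Let $p'$ be such a vertex for $w'$.

Consider the path from $e$ to $w$ made of $\gamma_g$, then $g\gamma_{w'}$, then a geodesic from $gw'$ to $w$. By (b), $p$ is not within $D$ of the first piece. If it were within $D$ of the second, then $\gamma_{w'}$ would pass within $2k+D$ of $g^{-1}$, contrary to (c) for $w'$. So $p$ is within $D$ of the third piece, and
$$d(w,gw')\ge d(w,p)+d(p,gw')-2D .$$
Next consider the path from $e$ to $w'$ made of $\gamma_{g^{-1}}$, a geodesic from $g^{-1}$ to $g^{-1}p$, and a geodesic from $g^{-1}p$ to $w'$. Conditions (b) and (c) for $w'$ keep $p'$ more than $D$ away from the first two pieces. Hence
$$d(p,gw')=d(g^{-1}p,w')\ge d(p,gp')+d(p',w')-2D .$$
Since $|p|,|p'|\le2k$, these two inequalities give
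$$d(w,gw')\ge(|w|-2k)+(|g|-4k)+(|w'|-2k)-4D\ge|g|+|w|+|w'|-K.\qedhere$$
\end{proof}

\subsection{Negatively curved Cayley graphs}

\begin{Theorem}[Contracting elements give negative curvature]\label{thm:contracting}
Suppose that $G$ is not virtually cyclic and that $\Gamma(G,S)$ has a contracting element. Then $N$ is finite, and the following hold for all sufficiently large $r$.
\begin{enumerate}
\item $\kappa_r^\cS(g)<0$ and $\kappa_r^\cB(g)<0$ for every $g\notin N$.
\item $\kappa_r^\cT(g)<0$ for every $g$ outside a finite set of torsion elements that does not depend on $r$.
\item The Cayley graph $\Gamma(G,B_r\ssm\{e\})$ has $\kappa(g)<0$ for every $g\notin N$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Take $K$ from Proposition~\ref{prop:away}. Write $T=B_r\ssm\{e\}$, and note that word length with respect to $T$ is $|x|_T=\lceil|x|/r\rceil$.

\emph{Long elements.} Let $\nu$ be the uniform measure on $S_r$, on $B_r$, or on $T$. Take $r\ge2K$ large enough that $\nu\{w:|w|<3r/4\}\le1/40$, which is possible because $e^{\omega n}\le|S_n|\le C_0e^{\omega n}$. Let $|g|\ge K$, and let $(w,w')$ be any coupling of $\nu$ with itself. With probability at least $9/10$ we have $w\in U_g$, $w'\in U_{g^{-1}}$, and $|w|,|w'|\ge3r/4$. In that case
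$$d(w,gw')\ge|g|+3r/2-K\ge|g|+r .$$
In every case $d(w,gw')\ge|g|-2r$. Taking expectations,
\begin{equation}\label{eq:long}
\min\{\cS_r(g),\cB_r(g),\cT_r(g)\}\ge|g|+r/2\qquad\text{whenever }|g|\ge K .
\end{equation}
The coupling $w=w'$ also shows that conjugation by at least $9/10$ of the elements of $T$ raises $|g|_T$ by at least $1$. The others lower it by at most $2$. This proves all three statements for $|g|\ge K$. Letting $r\to\infty$ in \eqref{eq:long} shows that such $g$ have infinite conjugacy classes, so $N\subset B_K$.

\emph{Short elements.} Only finitely many $g$ remain, so it suffices to treat each one for large $r$. If $g$ has infinite order, then $|g^n|\ge K$ for some $n\geq1$. The triangle inequality for transportation distance gives $\cT_r(g)\ge\cT_r(g^n)/n\ge r/(2n)$, which eventually exceeds $|g|$. This proves (2).

If $g\notin N$, choose a conjugate $h=x^{-1}gx$ with $|h|\ge K$, and put $j=|x|$. For $w\in S_{r+j}$ we have $r\le|xw|\le r+2j$, so there is a point $z(w)\in S_r$ within $2j$ of $xw$. The map $w\mapsto z(w)$ is at most $|B_{2j}|$-to-one, and $|z(w)^{-1}gz(w)|\ge|w^{-1}hw|-4j$. Applying \eqref{eq:long} to $h$, we find that for large $r$
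$$\cS_r(g)\ge\frac{|S_{r+j}|}{|S_r|\,|B_{2j}|}\bigl(\cS_{r+j}(h)-4j\bigr)\ge\frac{r/2-4j}{C_0|B_{2j}|}.$$
Thus $\cS_r(g)\to\infty$. Since $|S_r|/|B_r|$ is bounded below, $\cB_r(g)\to\infty$ as well. This proves (1).

Finally, for large $r$ we can choose $w\in U_h\cap U_{h^{-1}}\cap S_{r-j}$. Then $z=xw$ lies in $B_r$, and
$$|z^{-1}gz|=|w^{-1}hw|\ge2(r-j)>r .$$
So $|g|_T=1$, and some element of $T$ conjugates $g$ out of $T$. No conjugate of $g$ has $T$-length below $1$, and (3) follows.
\end{proof}

\begin{Corollary}[The characterization for Cayley graphs]\label{cor:contracting}
Suppose that $G$ is not virtually cyclic and that some Cayley graph of $G$ has a contracting element. Then the following are equivalent:
\begin{enumerate}
\item some Cayley graph of $G$ has $\kappa<0$ at every non-identity element;
\item $G$ is not inner amenable;
\item $G$ has no nontrivial finite normal subgroup.
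\end{enumerate}
\end{Corollary}

\begin{proof}
Theorem~\ref{thm:main} shows that (1) implies (2). The uniform measure on the non-identity elements of a nontrivial finite normal subgroup is conjugation-invariant, so (2) implies (3). Under (3) the finite normal subgroup $N$ is trivial, and Theorem~\ref{thm:contracting}(3) gives (1).
\end{proof}

The equivalence of (2) and (3) was already known \cite{DGO}.

\begin{Example}[Large radius and finite conjugacy classes]\label{ex:question}
It is asked in \cite{BDK} whether, for $(G,S)$ virtually abelian or with more than one end, some radius $r$ makes $\kappa_r\le0$ everywhere. If $G$ has infinitely many ends and no nontrivial finite normal subgroup, then Theorem~\ref{thm:contracting} says yes, for every $S$ and every large $r$, with strict inequality on $G^*$.

In general the answer is no. Let $G=H\times\Symm(3)$ with $H=\Z$ or $H=F_2$, generated by the standard generators of $H$ together with $(12)$ and $(23)$. The element $g=(e,(13))$ has length $3$, and its other two conjugates have length $1$. If $|h|=r-1$, then $(h,(12))\in S_r$ conjugates $g$ to $(e,(23))$. So $\kappa_r^\cS(g)$ and $\kappa_r^\cB(g)$ are positive for every $r\ge1$.
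\end{Example}

\section{Directions for further work}

Theorem~\ref{thm:main} settles the existence of negative curvature among admissible metrics, and Theorem~\ref{thm:lamp} shows that word metrics face at least one more obstruction. Our example is not finitely presented, and we do not know how common the phenomenon is.

\begin{Question}
Does every finitely presented infinite group that is not inner amenable have a Cayley graph with $\kappa<0$ at all non-identity elements? Does $\mathrm{SL}_3(\Z)$? Does any infinite torsion group?
\end{Question}

A second direction is transportation curvature. Since $\cT_r\le\cB_r$, negative transportation curvature at all pairs of points rules out inner amenability, and Theorem~\ref{thm:contracting}(2) gives many groups where it occurs. The construction of Section~\ref{sec:existence} does not apply directly, because the optimal coupling depends on the pair of points, and the linear operator $P$ is replaced by a supremum over couplings. It would be interesting to know whether inner amenability is the only obstruction there too.

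Finally, Example~\ref{ex:free} shows that $\Delta\ell$ is constant on the non-identity elements of a free group. One can ask which other groups carry a metric with this property, which would be an analogue of an Einstein metric of negative curvature.

\end{document}
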